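\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Styl}{Styl}
\DeclareMathOperator{\Supp}{Supp}

\title{The stylic monoid by cancellation of rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stylic monoid, plactic monoid, presentation, set partitions, Bell numbers}

\begin{document}

\begin{abstract}
The stylic monoid consists of the transformations of columns induced by Schensted insertion of words. Abram and Reutenauer proved that on $n$ letters its cardinality is the Bell number $B_{n+1}$, and that it is presented by the Knuth relations and the relations $a^2=a$. We give a short proof, which assumes nothing beyond the rule for inserting a letter into a column. The relations allow one to factor out, at the left of any word, the increasing product of its letters. What remains is a word on a smaller alphabet. On the columns of that alphabet the factor acts as a shift, so it may be cancelled.
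\end{abstract}

\maketitle

\section{Introduction}

Schensted's algorithm \cite{S} turns each word on a totally ordered alphabet into a tableau. Knuth \cite{K} found the relations which connect the words having the same tableau, and the monoid that they define is the {\it plactic monoid} of Lascoux and Sch\"utzenberger \cite{LS}.

If one inserts letters into a single column and discards whatever is bumped, one obtains a finite monoid of transformations of columns. This is the {\it stylic monoid} of Abram and Reutenauer \cite{AR}. Their main theorem \cite[Theorem 8.1]{AR} says that on $n$ letters it has as many elements as there are partitions of an $(n+1)$-set, and that a presentation is given by Knuth's relations together with the idempotence of the letters. This presentation has since been used in work on the identities of the monoid \cite{AiR,V}, on its algebra \cite{ARS}, on other quotients of the plactic monoid \cite{AHMNT}, and on its map onto the Catalan monoid \cite{St}. There is also a preprint on coherent presentations \cite{H}, which we know only through its citation in \cite{St}. We are not aware of a second proof of the theorem.

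The proof in \cite{AR} rests on Knuth's theorem and on Schensted's theorem that row and column insertion give the same tableau. It introduces a new algorithm, the $N$-insertion, and simulates it by row insertion after raising the letters to powers which solve a system of linear inequalities. It then studies the word of bumped letters, in order to show that the resulting $N$-tableau is determined by the action on columns and that every $N$-tableau occurs.

We prove the theorem (Theorem \ref{main}) without these tools, and without tableaux. There are two steps. First, by doubling a single letter, we derive from the relations that each word is congruent to $\sigma(R)w'$, where $R$ is its set of letters, $\sigma(R)$ is their increasing product, and $w'$ avoids the largest letter of $R$ (Proposition \ref{factor}). Next, $\sigma(R)$ is injective on the columns contained in $R$ which avoid that letter (Lemma \ref{shift}). Since $w'$ preserves this set of columns, $\sigma(R)$ may be cancelled, and induction on the alphabet gives both parts of the theorem. The bijection with $N$-tableaux follows in a few lines (Corollary \ref{Ntab}). The results of \cite{AR} on evacuation, the $J$-order and syntacticity are not considered here.

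Several ingredients have antecedents. The mirror image of our factorization is \cite[Corollary 7.7]{AR}, where it is deduced from the bijection with $N$-tableaux; here it comes first, and is placed on the side where it cancels. A shift of columns and an induction on the alphabet occur in \cite[Lemmas 7.3 and 7.4]{AR}. Lemmas \ref{fixed} and \ref{count} and Proposition \ref{hold} correspond to Theorem 12.1 (i), Lemma 8.2, and Proposition 5.1 with Lemma 5.2 of that article. The moves in Lemma \ref{row} are, up to symmetry, the classical ones which express row bumping by Knuth relations \cite[Section 2.1]{F}. Everything that we use is proved below.

\medskip

{\bf Notation.} The alphabet $A$ is finite and totally ordered, and $\varepsilon$ is the empty word. The {\it support} $\Supp(w)$ of a word $w$ is its set of letters. For $R\subseteq A$, the {\it row} $\sigma(R)$ is the word which lists $R$ in increasing order, and $R^\circ$ is $R$ without its largest element, with $\emptyset^\circ=\emptyset$. We write $R\cup x$ for $R\cup\{x\}$.

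\section{Columns and relations}

A {\it column} is a subset of $A$. For a letter $x$ and a column $\gamma$, the column $x\cdot\gamma$ is obtained by removing from $\gamma$ its smallest element $\geq x$, if there is one, and then adding $x$. This extends to a left action of $A^*$, in which the letters of a word act from right to left. The {\it stylic monoid} $\Styl(A)$ is the monoid of all maps $\gamma\mapsto w\cdot\gamma$, $w\in A^*$. Note that if $B\subseteq A$, then a word on $B$ sends subsets of $B$ to subsets of $B$.

\begin{lemma}\label{fixed}
One has $w\cdot\gamma=\gamma$ if and only if $\Supp(w)\subseteq\gamma$.
\end{lemma}

\begin{proof}
Give the letters positive weights, smaller letters being heavier. A letter which belongs to a column fixes it. Any other letter is added to the column or replaces a larger letter, so it strictly increases the total weight. Hence $w$ fixes $\gamma$ if all its letters are in $\gamma$. Otherwise, the rightmost letter of $w$ outside $\gamma$ increases the weight, and no letter decreases it.
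\end{proof}

Let $\equiv$ be the congruence of $A^*$ generated by the following relations, of which the first two are the {\it Knuth}, or {\it plactic}, {\it relations}:
\begin{align}
acb&\equiv cab &&(a\leq b<c),\label{K1}\\
bac&\equiv bca &&(a<b\leq c),\label{K2}\\
aa&\equiv a &&(a\in A).\label{I}
\end{align}

\begin{proposition}\label{hold}
Congruent words have the same action on columns.
\end{proposition}

\begin{proof}
Relation (\ref{I}) holds because $a\in a\cdot\gamma$. For the two others, we observe:
\begin{center}
$(*)$\quad if $\gamma$ has an element in the interval $[a,c)$, then $ac\cdot\gamma=ca\cdot\gamma$.
\end{center}
Indeed, the insertion of $a$ then involves only the elements $<c$, and that of $c$ only the elements $\geq c$.

Relation (\ref{K1}) follows from $(*)$ applied to $b\cdot\gamma$, which contains $b$. Relation (\ref{K2}) follows from $(*)$ too, unless $\gamma=L\cup H$ with the elements of $L$ smaller than $a$ and those of $H$ at least $c$. In that case, let $H'$ and $H''$ be obtained from $H$ by removing the smallest element once and twice, nothing being removed from an empty set. The actions of $bac$ and $bca$ are
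\begin{align*}
&\gamma\xrightarrow{\ c\ }L\cup c\cup H'\xrightarrow{\ a\ }L\cup a\cup H'\xrightarrow{\ b\ }L\cup\{a,b\}\cup H'',\\
&\gamma\xrightarrow{\ a\ }L\cup a\cup H'\xrightarrow{\ c\ }L\cup\{a,c\}\cup H''\xrightarrow{\ b\ }L\cup\{a,b\}\cup H''.\qedhere
\end{align*}
\end{proof}

\section{Factoring out a row}

\begin{lemma}\label{row}
Let $R\subseteq A$ and $x\in A$. Let $y$ be the largest element of $R$ which is smaller than $x$, and $y=\varepsilon$ if there is none. Then
$$
x\,\sigma(R)\equiv\sigma(R\cup x)\,y.
$$
\end{lemma}

\begin{proof}
If $y=\varepsilon$, then $x\sigma(R)$ is the word $\sigma(R\cup x)$, possibly with $x$ doubled. Otherwise write $\sigma(R)=uyv$, so that the letters of $v$ are $\geq x$. We double $y$:
$$
x\,uy\,v\;\equiv\; x\,uy\,y\,v\;\equiv\; uy\,x\,y\,v\;\equiv\; uy\,x\,v\,y.
$$
In the second step, $x$ passes each letter $a$ of $uy$ by (\ref{K1}), since the letter $b$ which follows $a$ in $uyy$ satisfies $a\leq b<x$. In the third, $y$ passes each letter $c$ of $v$ by (\ref{K2}), since the letter $b$ which precedes $c$ in $xv$ satisfies $y<b\leq c$. Finally, $uyxv$ is $\sigma(R\cup x)$, possibly with $x$ doubled.
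\end{proof}

\begin{proposition}\label{factor}
If $w$ has support $R$, then $w\equiv\sigma(R)w'$ for some word $w'$ on $R^\circ$.
\end{proposition}

\begin{proof}
This is clear for $w=\varepsilon$. If it holds for $w$, then Lemma \ref{row} gives $xw\equiv\sigma(R\cup x)\,yw'$. Here $yw'$ is a word on $(R\cup x)^\circ$, because $R^\circ\subseteq(R\cup x)^\circ$, and $y$ is empty or is an element of $R$ smaller than $x$.
\end{proof}

For example, with $a<b<c<d$, one finds $cd\,ab\equiv c\,abd\,b\equiv abcd\,bb$.

\section{Cancelling a row}

\begin{lemma}\label{shift}
Let $R\subseteq A$ be nonempty. The map $\gamma\mapsto\sigma(R)\cdot\gamma$ is injective on the subsets of $R^\circ$.
\end{lemma}

\begin{proof}
Let $R=\{r_1<\cdots<r_m\}$, and code each subset of $R$ by the binary word whose $i$-th digit is $1$ when $r_i$ belongs to it. The letters of $\sigma(R)$ act in the order $r_m,\ldots,r_1$. On a subset of $R^\circ$, the letter $r_m$ turns the final $0$ into $1$. Whenever digit $i+1$ is $1$, the letter $r_i$ exchanges digits $i$ and $i+1$: it turns $01$ into $10$, and leaves $11$ as it is. So the final $1$ travels to the front, and $\sigma(R)$ acts as the shift
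$$
e_1\cdots e_{m-1}\,0\;\longmapsto\;1\,e_1\cdots e_{m-1},
$$
which is injective.
\end{proof}

\section{Cardinality and presentation}

The number of partitions of a set with $m$ elements is the {\it Bell number} $B_m$.

\begin{theorem}[Abram and Reutenauer]\label{main}
Let $A$ have $n$ letters.

(i) The monoid $\Styl(A)$ has $B_{n+1}$ elements.

(ii) The relations (\ref{K1}), (\ref{K2}) and (\ref{I}) form a presentation of $\Styl(A)$ on the generating set $A$.
\end{theorem}

Call a word {\it normal} if it is empty, or of the form $\sigma(R)v$ with $R$ nonempty and $v$ a normal word on $R^\circ$. The set $R$ is then the support of the word. Thus each normal word is, in exactly one way, a product
\begin{equation}\label{normal}
\sigma(R_1)\cdots\sigma(R_k),\qquad k\geq0,\quad R_i\neq\emptyset,\quad R_{i+1}\subseteq R_i^\circ.
\end{equation}
For instance, the normal words on $\{a<b\}$ are $\varepsilon$, $a$, $b$, $ab$ and $aba$.

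\begin{lemma}\label{count}
There are $B_{n+1}$ normal words on $A$.
\end{lemma}

\begin{proof}
Let $R_0=A\cup\infty$, where $\infty$ is a new largest element, and let $R_{k+1}=\emptyset$. To the word (\ref{normal}) associate the sets $P_i=R_i\setminus R_{i+1}$, $0\leq i\leq k$. Since $P_i$ contains $\max R_i$, they are the blocks of a partition of $R_0$, listed by decreasing maxima. The inverse map lists the blocks of a partition of $R_0$ in this order and sets $R_i=P_i\cup\cdots\cup P_k$.
\end{proof}

\begin{lemma}\label{unique}
Let $B\subseteq A$.

(i) Each word on $B$ is congruent to a normal word on $B$.

(ii) Two normal words on $B$ which act equally on the subsets of $B$ are equal.
\end{lemma}

\begin{proof}
We use induction on $|B|$.

(i) By Proposition \ref{factor}, a nonempty word on $B$ is congruent to $\sigma(R)w'$, with $\emptyset\neq R\subseteq B$ and $w'$ a word on $R^\circ$. By induction, $w'$ is congruent to a normal word on $R^\circ$.

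(ii) Let $u,v$ be the two words. They fix the same subsets of $B$, so by Lemma \ref{fixed} they have the same support $R$. If $R$ is empty, we are done. Otherwise $u=\sigma(R)u'$ and $v=\sigma(R)v'$, with $u',v'$ normal words on $R^\circ$. For $\gamma\subseteq R^\circ$, the columns $u'\cdot\gamma$ and $v'\cdot\gamma$ are subsets of $R^\circ$ with the same image under $\sigma(R)$. They are equal by Lemma \ref{shift}. By induction $u'=v'$, hence $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the natural maps
$$
\{\text{normal words on }A\}\longrightarrow A^*/{\equiv}\longrightarrow\Styl(A).
$$
The second is a well-defined surjective homomorphism by Proposition \ref{hold}. By Lemma \ref{unique}, the first is surjective and the composite is injective. Hence both maps are bijective. This gives (ii), and (i) follows from Lemma \ref{count}.
\end{proof}

\section{$N$-tableaux}

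We close by recovering the normal form of \cite{AR}. An {\it $N$-tableau}, given by its rows, is a sequence $T=(S_1,\ldots,S_k)$ of nonempty subsets of $A$ such that $S_{i+1}\subseteq S_i\setminus\{\min S_i\}$. Its {\it row-word} is $RW(T)=\sigma(S_k)\cdots\sigma(S_1)$.

The insertion $T\leftarrow x$ of a letter is defined recursively. If $k=0$, the result is $(\{x\})$. Otherwise one adds $x$ to $S_1$ and, if $S_1$ has elements greater than $x$, one inserts the smallest of them into $(S_2,\ldots,S_k)$. A letter passed on to the next row belongs to the current row and exceeds the letter just added to it, so $T\leftarrow x$ is again an $N$-tableau. Inserting the letters of $w$ from left to right into the empty sequence gives an $N$-tableau $N(w)$.

\begin{corollary}[{\cite[Theorem 7.1 and Corollary 8.3]{AR}}]\label{Ntab}
For each word $w$, the only $N$-tableau whose row-word is congruent to $w$ is $N(w)$. Hence $N$ induces a bijection between $\Styl(A)$ and the $N$-tableaux on $A$.
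\end{corollary}

\begin{proof}
Let $\theta$ be the anti-automorphism of $A^*$ which reverses the order of $A$. It exchanges (\ref{K1}) and (\ref{K2}) and preserves (\ref{I}), so it preserves $\equiv$. It sends the products (\ref{normal}) bijectively to the row-words of $N$-tableaux. By the proof of Theorem \ref{main}, each class therefore contains the row-word of exactly one $N$-tableau.

Under $\theta$, Lemma \ref{row} becomes $\sigma(S)x\equiv y\,\sigma(S\cup x)$, where $y$ is the smallest element of $S$ greater than $x$, or $\varepsilon$ if there is none. Applying this row after row gives $RW(T)x\equiv RW(T\leftarrow x)$, and so $w\equiv RW(N(w))$.
\end{proof}

\end{document}
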